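\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Simple vertex Lie algebras in higher dimensions]
{Simple Vertex Lie Algebras\\ in Dimension at Least Three}
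\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D\geq 3$ and $H=\CC[T_1,\dots,T_D]$. We show that a vertex Lie
superalgebra in dimension $D$, in the sense of Bakalov and Nikolov, is
metabelian as soon as it has finite rank over $H$. Hence none of finite rank
is simple. We then classify the simple graded vertex Lie algebras of polynomial
growth. They form three families, $S^2P$, $\Lambda^2P$ and $P_1\otimes P_2$, all
consisting of bilinears in generalized free fields. No positivity and no Lorentz
or conformal symmetry is assumed.
\end{abstract}

\maketitle

\section{Introduction}

A vertex Lie algebra records the singular part of the operator product
expansion of a family of quantum fields or, equivalently, their commutators.
For fields of one variable these are the Lie conformal algebras. The simple
ones of finite rank are the Virasoro algebra and the current algebras of simple
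Lie algebras \cite{DK}, and the super case is settled in \cite{FK}. Kac has asked
for a classification of the simple ones of finite growth \cite[Section 6.3]{K}.
In this paper we take up both classification problems for fields of $D\geq3$
variables.

There are two ways of passing to several variables. If commutators are supported
on the diagonal one obtains Lie pseudoalgebras, whose finite simple objects are
determined in \cite{BDK}. Commutators of relativistic fields, however, reach the
light cone. This leads to the vertex algebras in higher dimensions of Nikolov
\cite{N}, and to the corresponding vertex Lie algebras, introduced by Bakalov and
Nikolov \cite{BN,B}. As far as we know, no classification of simple vertex Lie
algebras has been obtained for any $D>1$.

The closest results come from quantum field theory. The question whether
relativistic fields can close linearly under commutators goes back to Greenberg
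\cite{G}. Baumann \cite{Ba} ruled out nontrivial examples consisting of a scalar
Wightman field when $D\geq3$. On the other hand, the bilocal fields
$:\!\varphi(z)\varphi(w)\!:$ do close. Nikolov, Rehren and Todorov \cite{NRT}
derived this structure for globally conformal invariant scalar fields of
dimension two in $D=4$, and three series of Lie algebras are obtained from it in
\cite{BNRT}. Bilinears in free fields also govern conformal theories with higher
spin currents \cite{MZ,AD}. These works rely on positivity and on Poincar\'e or
conformal covariance. We assume neither, and we allow arbitrary fields; unlike
\cite{Ba}, we do require the singularities to be poles. Our result is the
following.

\begin{maintheorem}
Let $D\geq3$ and $H=\CC[T_1,\dots,T_D]$.
\begin{itemize}
\item[(A)] Let $R$ be a vertex Lie superalgebra in dimension $D$ such that, for all
$a,b\in R$, the coefficients of $a(z)b$ generate an $H$-module of finite rank. Then
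$R$ is metabelian. In particular, no simple vertex Lie superalgebra has finite
rank over $H$.
\item[(B)] The simple graded vertex Lie algebras of polynomial growth in
dimension $D$ are, up to isomorphism, exactly
\begin{itemize}
\item[---] $S^2P$, for a symmetric pairing on $P$;
\item[---] $\Lambda^2P$, for a skew-symmetric pairing on $P$;
\item[---] $P_1\otimes P_2$, for a symmetric pairing on $P=P_1\oplus P_2$ with
isotropic graded submodules $P_1,P_2$.
\end{itemize}
Here $P\neq0$ is a graded $H$-module of polynomial growth, the pairing is
homogeneous and nondegenerate, and the product is \eqref{wick}.
\end{itemize}
\end{maintheorem}

Part (A) fails for $D\leq2$, and its conclusion cannot be improved to nilpotency.
Part (B) concerns purely even algebras. It implies that a simple graded algebra
grows at least like $n^{2D-2}$, a bound which is attained for even $D$.

The special behaviour of $D\geq3$ has a geometric reason. The light cones centred
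at several points meet in the expected codimension, so that a product of fields
has independent polar parts indexed by trees. For $D=1$ the poles all lie on
diagonals, and polar parts satisfy linear relations; see \cite{BDHK} for the role
of graphs in that case. We show that a nonzero polar part along a tree with leaves
at many different places forces fast growth. In a simple algebra of polynomial
growth only paths survive. Concatenation of paths then turns the algebra into an
irreducible module over the symmetric square of an associative algebra, from which
$P$ is recovered.

\section{Formal series preliminaries}

\subsection{Singular distributions}

Vector spaces are over $\CC$, and $D\geq3$. The letters $x,y,z,w$ denote
$D$-component variables. We set $q(z)=z\cdot z$ and $Q=\{q=0\}$. The cone $Q$ is
irreducible and spans $\CC^D$. If $h$ runs over a homogeneous basis of the harmonic
polynomials, then the products $q^kh$, $k\geq0$, form a basis of $\CC[z]$.

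For a vector space $V$, let $\cD_n(V)$ be the space of all formal series, with
coefficients in $V$, in the monomials
\[
\prod_{i=1}^n q(z_i)^{-k_i}h_i(z_i),\qquad k_i\geq1 .
\]
This is the quotient of the space of formal distributions of \cite{BN} by the
span of those that are regular in one of the variables. Polynomials and partial
derivatives act on it, and $\cD_{m+n}(V)=\cD_m(\cD_n(V))$. Any linear combination
of the coefficients of a series will again be called a \emph{coefficient}.

If $J\subset\CC[z_1,\dots,z_n]$ is a homogeneous ideal, we write
$V[[z]]/J=\prod_d V\otimes(\CC[z]/J)_d$. A homogeneous non-zero-divisor of
$\CC[z]/J$ acts injectively on this space. A series killed by
$q(z_1)^N,\dots,q(z_n)^N$ has the form $f/\prod_i q(z_i)^N$, with a unique
\emph{numerator} $f\in V[[z]]/(q(z_1)^N,\dots,q(z_n)^N)$. As $N$ varies, such series
form a subspace $\cS_n(V)$, on which $(\End V)[[z]]$ acts. In particular
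\[
\cS(V):=\cS_1(V)=V[[z]][q^{-1}]/V[[z]] .
\]

Set $V[[Q^n]]=V[[z]]/(q(z_1),\dots,q(z_n))$. Replacing each $q(z_i)^{-k}$ by
$(-2)^{1-k}\tau_i^k/(k-1)!$ embeds $\cS_n(V)$ linearly in
$V[[Q^n]][\tau_1,\dots,\tau_n]$. We call the image of a series its \emph{symbol}.
The space of symbols is torsion-free over the domain $\CC[Q^n][\tau]$.
Differentiation gives the rule
\begin{equation}\label{symbol}
\pa_{z_i}=\tau_iz_i+(\text{an operator preserving the multidegree in }\tau).
\end{equation}

\subsection{Trees}

Put $z_0=0$ and $q_{ij}=q(z_i-z_j)$. Let $\Ga$ be a tree on $\{0,\dots,n\}$ with root
$0$, and let $p(i)$ be the parent of $i\neq0$. A pair of distinct vertices which is
not an edge is a \emph{non-edge}. The differences $y_i=z_i-z_{p(i)}$ are the
\emph{edge variables}. Denote by $\cS_\Ga(V)\subset\cD_n(V)$ the space of series
killed by a power of $q_e$ for each edge $e$.

Let $j$ be a child of the root, and let $i$ range over its proper descendants. The
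operator $\exp(z_j\cdot\sum_i\pa_{z_i})$ is defined and invertible on series killed
by a power of $q(z_j)$, and it substitutes $z_i+z_j$ for $z_i$. It therefore
identifies $\cS_\Ga(V)$ with the space attached to the tree in which the children of
$j$ have been moved to the root. By iteration, $\cS_\Ga(V)$ is identified with
$\cS_n(V)$ in the edge variables. This identification is natural in $V$, and
respects total degree and multiplication by polynomials.

\begin{lemma}\label{regular}
\begin{enumerate}
\item[(i)] The edge quadrics of $\Ga$, together with the quadrics of one or two
non-edges, form a regular sequence.
\item[(ii)] For a non-edge $f$, multiplication by $q_f$ is injective on
$\cS_\Ga(V)$. The quadric of any other non-edge acts injectively on
$\cS_\Ga(V)/q_f^k\cS_\Ga(V)$.
\item[(iii)] The sum of the spaces $\cS_\Ga(V)$, over all trees $\Ga$, is direct.
\end{enumerate}
\end{lemma}

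\begin{proof}
The edge quadrics cut out the irreducible variety $Q^n$. We have
$q_f=q(\sum_{e\in I_f}\pm y_e)$, where $I_f$ is the set of edges on the path
joining the two vertices of $f$. As $|I_f|\geq2$, this is nonzero on $Q^n$.

Let $f'$ be another non-edge. By symmetry we may pick $e\in I_f\setminus I_{f'}$.
A component of the divisor $q_{f'}=0$ has the form $Q\times E$, where $Q$ is the
factor indexed by $e$. On it $q_f=\pm2y_e\cdot y'+q(y')$, where $y'$ is a nonempty
signed sum of other edge variables. If this vanishes identically, then $y'=0$ on
$E$. But $y'=0$ determines one edge variable in terms of the others, so it has
codimension at least $D-1\geq2$ in $Q^{n-1}$. Hence the two divisors have no
common component. Our homogeneous polynomials thus cut out a set of the expected
codimension, which proves (i).

Powers of a homogeneous regular sequence are regular in any order, and (ii)
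follows by passing to numerators. For (iii), multiply a relation by a high power
of the product of the non-edge quadrics of one tree. This kills the terms
belonging to all other trees.
\end{proof}

\begin{remark}\label{divisible}
Suppose that $X\in\cS_\Ga(V)$ is killed by all $q_e^N$. If $X=q_f^kX'$ in
$\cS_\Ga(V)$, then $X'$ is also killed by all $q_e^N$, by (ii). So $X$ is divisible
by $q_f^k$ if and only if its numerator vanishes in $V[[y]]/J$, where $J$ is
generated by the $q_e^N$ and $q_f^k$. In particular, divisibility may be tested
after applying a jointly injective family of linear maps to the coefficients.
\end{remark}

\subsection{Rational series}

A tree is \emph{ordered} if, for every $i\neq0$, either $p(i)>i$ or $p(i)=0$. We call
$X\in\cD_n(V)$ \emph{rational} if, for large $N$ and each $i\neq0$, it is killed by
$q_{i0}^N\prod_{j>i}q_{ij}^N$. We set
\[
K_\Ga=\prod_{f\text{ non-edge of }\Ga}q_f^N ,
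\]
where $N$ is always taken large enough for the finitely many series at hand.

\begin{lemma}\label{detect}
Let $X$ be rational. For every ordered tree $\Ga$, the series $K_\Ga X$ is killed by
$q_e^N$ for all edges $e$. If $X\neq0$, then $K_\Ga X\neq0$ for some ordered $\Ga$.
\end{lemma}

\begin{proof}
The first claim is immediate. For the second, multiply $X$ by the factors of
$q_{10}^N\prod_{j>1}q_{1j}^N$ one at a time, stopping just before the result
vanishes. Do the same for $i=2,\dots,n$. We obtain a nonzero multiple $X'$ of $X$
which, for each $i$, is killed by one quadric $q_{i,p(i)}$. These pairs form an
ordered tree $\Ga$ with $X'\in\cS_\Ga(V)$. Then $K_\Ga X'\neq0$ by
Lemma \ref{regular}.
\end{proof}

\begin{lemma}\label{coefficient}
Let $X\in\cS_{\Ga}(\cD_m(V))$, where $w$ denotes the variables of $\Ga$ and $z$ the
remaining ones. If a polynomial $F(z,w)$ kills $X$, then each $w$-coefficient of
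$X$ is killed by a power of $F(z,0)$.
\end{lemma}

\begin{proof}
We have $F(z,0)^kX=(F(z,0)-F(z,w))^kX$. The total degree of $X$ in $w$ is bounded
below, and the factor on the right raises it by at least $k$.
\end{proof}

\section{Vertex Lie algebra preliminaries}

\subsection{Definitions}

Let $H=\CC[T_1,\dots,T_D]$. A \emph{vertex Lie superalgebra} \cite{BN,B} is an
$H$-supermodule $R$ with an even map $R\otimes R\to\cS(R)$, written
$a\otimes b\mapsto a(z)b$, which satisfies
\begin{gather}
(T_\alpha a)(z)=\pa_{z^\alpha}a(z)=[T_\alpha,a(z)],\tag{T}\\
a(z)b=(-1)^{|a||b|}e^{z\cdot T}b(-z)a,\tag{S}
\end{gather}
and a Jacobi identity. The latter expresses $[a(z),b(w)]c$ through the difference
of the two expansions of a series whose pole along $q(z-w)=0$ is that of
$a(z-w)b$. This difference is killed by $q(z-w)^N$ whenever $q^N$ kills $a(z)b$.
Hence
\begin{equation}\tag{L}
q(z-w)^N[a(z),b(w)]=0\quad\text{in }\cD_2(\End R),\qquad N\gg0 .
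\end{equation}
Our proofs use only (T), (S) and (L). By a vertex Lie \emph{algebra} we mean a
purely even one.

For subspaces $A,B\subset R$, let $A\cdot B$ be the span of the coefficients of all
$a(z)b$ with $a\in A$, $b\in B$. An \emph{ideal} is an $H$-submodule $I$ with
$R\cdot I\subset I$. An example is $R'=R\cdot R$. We call $R$ \emph{metabelian} if
$R'\cdot R'=0$, and \emph{simple} if $R'\neq0$ and $0,R$ are its only ideals.

A \emph{graded} $H$-module is a sum $R=\bigoplus_{\Delta\in\mathbb R}R_\Delta$ on
which the $T_\alpha$ have degree one, and such that
$R_{\leq n}=\bigoplus_{\Delta\leq n}R_\Delta$ is finite-dimensional for all $n$. It
has \emph{polynomial growth} if $\dim R_{\leq n}=O(n^d)$ for some $d$. In a graded
vertex Lie algebra we also require, for $a\in R_\Delta$ and $b\in R_{\Delta'}$, that the
part of $a(z)b$ of degree $k$ in $z$ have coefficients in $R_{\Delta+\Delta'+k}$.

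\subsection{Bilocal algebras}

Let $P$ be an $H$-module and $\ep=\pm1$. A \emph{pairing} on $P$ is a bilinear map
$\la\,,\ra_z\colon P\times P\to\cS(\CC)$ such that
\begin{equation}\label{pairing}
\la T_\alpha u,v\ra_z=\pa_{z^\alpha}\la u,v\ra_z,\qquad
\la u,v\ra_z=\ep\la v,u\ra_{-z}.
\end{equation}
It is \emph{symmetric} if $\ep=1$ and \emph{skew-symmetric} if $\ep=-1$. For graded
$P$, it is \emph{homogeneous} if $\la P_\Delta,P_{\Delta'}\ra_z$ has degree
$-\Delta-\Delta'$ in $z$. Let $S^2_\ep P$ be $S^2P$ or $\Lambda^2P$ accordingly, so
that $uv=\ep vu$ in $S^2_\ep P$. Write $u(z)=e^{z\cdot T}u$, and define
\begin{equation}\label{wick}
\begin{split}
(uv)(z)(u'v')={}&\la v,u'\ra_z\,u(z)v'+\ep\la u,u'\ra_z\,v(z)v'\\
&+\ep\la v,v'\ra_z\,u(z)u'+\la u,v'\ra_z\,v(z)u' .
\end{split}
\end{equation}
In other words, $(uv)(z)$ is the derivation extending
$s\mapsto\la v,s\ra_zu(z)+\ep\la u,s\ra_zv(z)$.

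This product satisfies all the axioms of \cite{BN}. Indeed, lift the pairing to
$\CC[[z]][q^{-1}]$ by the harmonic decomposition. On $S(P)$, resp. $\Lambda(P)$,
attach to $u\in P$ the sum of multiplication by $u(z)$ and the (super)derivation
extending $\la u,\cdot\ra_z$. These generalized free fields are mutually local and
translation covariant, and they create the whole space from the vacuum. By
\cite[Theorem 4.1]{N} they generate a vertex algebra. By Wick's formula, the span of
the vacuum and the quadratic elements is closed under singular parts, and its
quotient by the vacuum is \eqref{wick}.

If $\ep=1$ and $P=P_1\oplus P_2$ with isotropic submodules $P_1,P_2$, then
$P_1P_2\simeq P_1\otimes P_2$ is a subalgebra. We refer to $S^2P$, $\Lambda^2P$ and
$P_1\otimes P_2$ as \emph{bilocal algebras}. In the first two cases we set
$P_1=P_2=P$, so that a bilocal algebra is always spanned by $P_1P_2$.

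\begin{proposition}\label{simple}
If $P\neq0$ and the pairing is nondegenerate, then the bilocal algebra is simple.
\end{proposition}

\begin{proof}
Let $r=\sum_ir_ir_i'$ be a nonzero element of an ideal $I$, and set
\[
\gamma(s,t)=\sum_i\bigl(\la s,r_i\ra_z\la t,r_i'\ra_w
+\ep\la s,r_i'\ra_z\la t,r_i\ra_w\bigr)\in\cS_2(\CC).
\]
Take $u,u'\in P_1$ and $v,v'\in P_2$. In $(uv)(z)(v'u')(w)r$, the terms in which both
derivations act on the same factor are killed by a power of $q(z-w)$. The other
terms add up to
\begin{multline*}
\gamma(v,u')\,u(z)v'(w)+\ep\gamma(u,u')\,v(z)v'(w)\\
+\ep\gamma(v,v')\,u(z)u'(w)+\gamma(u,v')\,v(z)u'(w).
\end{multline*}
Fix $u,v'$ arbitrarily, and let $L$ bound the pole orders of their pairings with all
$r_i,r_i'$. By nondegeneracy we can choose $v,u'$ with $\gamma(v,u')\neq0$. After
applying $T_1^L$ to both, \eqref{symbol} gives $q(z)^Lq(w)^L\gamma(v,u')\neq0$.
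The same factor kills the other three terms.

Multiplying also by a power of $q(z-w)$ and using Lemma \ref{regular}, we find
$0\neq\gamma'\in\cS_2(\CC)$ such that $\gamma'\,u(z)v'(w)$ has coefficients in $I$.
If a linear form vanished on $I$ but not on $uv'$, it would send $u(z)v'(w)$ to an
invertible power series killing $\gamma'$. So $uv'\in I$, and $I$ is the whole
algebra. The computation also shows that the product is nonzero.
\end{proof}

\section{Polar parts along trees}

In this section $R$ is any vertex Lie superalgebra.

\subsection{Labelled trees}

A \emph{labelled tree} is a rooted tree $\Ga$ with an element $a_i\in R$ of definite
parity at each vertex $i$. Number the vertices so that $\Ga$ is ordered, and set
\begin{equation}\label{product}
X=a_1(z_1)\cdots a_n(z_n)a_0\in\cD_n(R),\qquad Y_\Ga=K_\Ga X .
\end{equation}
The series $X$ is rational, because (L) lets us move $a_i(z_i)$ to the right until
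it acts on $a_0$. Hence $Y_\Ga\in\cS_\Ga(R)$. We call it the \emph{polar part} along
$\Ga$, and say that the labelled tree is \emph{nonzero} if $Y_\Ga\neq0$.

Two admissible numberings differ by successive exchanges of consecutive fields
whose vertices are not adjacent in $\Ga$. By (L), $Y_\Ga$ is therefore independent
of the numbering, up to sign in the super case. Lemma \ref{regular}, applied to
the quotients of $R$, shows that the span of the coefficients of $Y_\Ga$ does not
depend on the exponent $N$.

\begin{lemma}\label{reroot}
Whether a labelled tree is nonzero does not depend on its root.
\end{lemma}

\begin{proof}
It is enough to move the root to an adjacent vertex, which we number $n$. By (S)
and (T),
\[
X=\pm\,e^{z_n\cdot T}\exp\Bigl(-z_n\cdot\sum_{0<i<n}\pa_{z_i}\Bigr)\,
a_1(z_1)\cdots a_{n-1}(z_{n-1})\,a_0(-z_n)\,a_n .
\]
The exponentials are invertible on series killed by a power of $q(z_n)$. The
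substitution $z_i\mapsto z_i-z_n$ for $0<i<n$, $z_n\mapsto-z_n$ exchanges the indices
$0$ and $n$ in the quadrics $q_{ij}$. So one polar part is carried to the other.
\end{proof}

\subsection{Ideals and substitution}

\begin{lemma}\label{ideal}
Let $\cC$ be a class of trees which is closed under adding leaves. The coefficients
of all $Y_\Ga$, with $\Ga\in\cC$ and arbitrary labels, span an ideal $I_\cC$.
\end{lemma}

\begin{proof}
By (T), $T_\alpha X$ is the sum of the products obtained by applying $T_\alpha$ to one
label. So $I_\cC$ is an $H$-submodule. Now consider the rational series
$a(x)Y_\Ga$, and an ordered tree $\Ga_1$ on its vertices. If $\Ga_1$ does not contain
$\Ga$, then $K_{\Ga_1}$ kills the series. Otherwise $\Ga_1\in\cC$, and
$K_{\Ga_1}a(x)Y_\Ga$ is a multiple of $Y_{\Ga_1}$. By Lemma \ref{detect} with
$V=R/I_\cC$, the series vanishes modulo $I_\cC$.
\end{proof}

\begin{lemma}\label{substitute}
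Let $\Ga$ be a nonzero labelled tree, and suppose that the label of a vertex $v$ is a
coefficient of $Y_{\Ga_0}$. Then there is a nonzero labelled tree
$\Ga_1\supset\Ga_0$ which gives back $\Ga$ when $\Ga_0$ is contracted to $v$.
\end{lemma}

\begin{proof}
Root $\Ga$ at $v$, and set $Z=a_1(z_1)\cdots a_n(z_n)Y_{\Ga_0}(w)$, with $w_0=0$. Let
$F(z,w)$ be the product of the $N$-th powers of the following quadrics:
\begin{itemize}
\item[---] $q(z_i-z_j)$, for the non-edges $\{i,j\}$ of $\Ga$ with $i,j\neq0$;
\item[---] $q(z_i-w_k)$, for $i$ not adjacent to $v$ and all vertices $k$ of $\Ga_0$.
\end{itemize}
Then $F(z,0)$ is a product of non-edge quadrics of $\Ga$. If $FZ=0$, Lemmas
\ref{coefficient} and \ref{regular} would give $Y_\Ga=0$. So, by Lemma \ref{detect},
$K_{\Ga_1}FZ\neq0$ for some ordered tree $\Ga_1$ on all the vertices. This series is
$FK_{\Ga_0}Y_{\Ga_1}$. Thus $\Ga_1$ is nonzero, and none of its edge quadrics occurs in
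$FK_{\Ga_0}$. As $\Ga_1$ is ordered, each vertex keeps its parent, except that a child
of $v$ may have any vertex of $\Ga_0$ as its parent.
\end{proof}

Polar parts are multilinear in the labels. So if the label of $v$ is a sum of
coefficients of several polar parts, the lemma applies to one of them.

\subsection{Nonzero trees force growth}

\begin{lemma}\label{growth}
Let $\Ga$ be a nonzero labelled tree.
\begin{enumerate}
\item[(i)] Suppose that $R$ is graded, and that $\Ga$ has $k$ leaves whose parents are
distinct and different from the root. Then $\dim R_{\leq n}\geq cn^k$ for some $c>0$
and all large $n$.
\item[(ii)] Suppose that $\Ga$ is a path with four vertices, whose inner vertices are
labelled $a,b$. Then the coefficients of $a(z)b$ generate an $H$-module of infinite
rank.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (ii), root $\Ga$ at $b$ and take its two ends as the $k=2$ leaves. In both
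cases number the chosen leaves first. Call their variables $x_1,\dots,x_k$ and their
parents $v_1,\dots,v_k$. Let $\Ga_0$ be the rest of the tree, with edge variables $y_e$.

Multiply $Y_\Ga$ by a monomial in the edge quadrics so as to obtain a series
$Z\neq0$ killed by each of them. Then
$Z=F(x,y)\,a_1(x_1)\cdots a_k(x_k)Y_{\Ga_0}$ for some polynomial $F$. Let $E$ be the
space of polynomials in $x$ of degree at most $\deg F$, and define
\[
\Phi\colon E\otimes R\to\cD_k(R),\qquad
\phi\otimes r\mapsto\phi(x)\,a_1(x_1)\cdots a_k(x_k)r .
\]
The $y$-coefficients of $Z$ of degree at most $m$ lie in $\Phi(E\otimes U_m)$, where
$U_m$ is spanned by the coefficients of $Y_{\Ga_0}$ of degree at most $m$.

Let $\pa_e$ be the sum of the $\pa_{x_i}$ over the chosen leaves descending from the
edge $e$. The series $\exp(\sum_ey_e\cdot\pa_e)Z$ is killed by all $q(x_i)$ and
$q(y_e)$. Its numerator with respect to $y$ is a nonzero formal function of the
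points $y_e\in Q$. Choose nonzero $\theta_e\in Q$ such that it stays nonzero after
setting $y_e=t_e\theta_e$. The numerator of $Z$ then becomes
\begin{equation}\label{lines}
\sum_Jt^Jg_J=\exp\Bigl(-\sum_et_e\,\theta_e\cdot\pa_e\Bigr)\sum_It^If_I,
\qquad g_J\in\Phi(E\otimes U_{|J|}).
\end{equation}
Here the $f_I\in\cS_k(R)$ are not all zero, and their symbols have multidegree
$(1,\dots,1)$ in $\tau$.

(i) Let $e_i$ be the edge from $v_i$ to its parent. Number the leaves so that $i<j$
whenever $v_i$ is an ancestor of $v_j$. Then $\pa_{e_i}$ is $\pa_{x_i}$ plus some
$\pa_{x_j}$ with $j>i$. Take in \eqref{lines} the coefficient of the
lexicographically first monomial that occurs in the other variables $t_e$. This
leaves an identity of the same form in $t_{e_1},\dots,t_{e_k}$ alone, with $|J|$
shifted by a constant.

Let $I$ be lexicographically smallest with $f_I\neq0$. By \eqref{symbol}, the
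lexicographically leading term of the symbol of $g_{I+J}$ is the symbol of $f_I$
multiplied by $\prod_i(-\tau_i\,\theta_{e_i}\cdot x_i)^{J_i}/J_i!$. These terms are
nonzero and have distinct multidegrees, so the $g_{I+J}$ are linearly independent.
Those with $|J|\leq n$ lie in $\Phi(E\otimes R_{\leq n+c'})$ for a constant $c'$. This
proves (i).

(ii) Here $\Ga_0$ is a single edge, $Y_{\Ga_0}=a(y)b$, and we may assume
$\pa_e=\pa_{x_2}$. Let $U$ be the $H$-module generated by the coefficients of $a(y)b$.
Let $H$ act on $\cD_2(R)$ through $T-\pa_{x_1}-\pa_{x_2}$. By (T), $\Phi$ is $H$-linear
for the same action on $E\otimes R$. Filtering $E$ by degree shows that
$E\otimes U$ has finite rank if $U$ does. It is therefore enough to find infinitely
many $H$-linearly independent $g_j$.

Let $i$ be smallest with $f_i\neq0$, and put $\xi_1=\tau_1x_1$, $\xi_2=\tau_2x_2$,
$\theta=\theta_e$. The part of the symbol of $g_{i+j}$ of top total degree in $\tau$
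is $(-\theta\cdot\xi_2)^j/j!$ times the symbol of $f_i$. So a nontrivial $H$-linear
relation among the $g_{i+j}$ would give, in top degree, a nonzero polynomial in
$\xi_1+\xi_2$ and $\theta\cdot\xi_2$ that vanishes on $Q\times Q$. But the map
\[
Q\times Q\to\CC^D\times\CC,\qquad
(\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,\ \theta\cdot\xi_2)
\]
is dominant. Indeed, a covector $(\eta,c)$ annihilates the image of its differential
exactly when $\eta\in\CC\xi_1$ and $\eta+c\theta\in\CC\xi_2$. This forces $(\eta,c)=0$
if $\xi_1,\xi_2,\theta$ are linearly independent, which is possible since $D\geq3$.
\end{proof}

\section{Vertex Lie superalgebras of finite rank}

\begin{theorem}\label{finite}
Let $R$ be a vertex Lie superalgebra such that, for all $a,b\in R$, the coefficients
of $a(z)b$ generate an $H$-module of finite rank. Then $R$ is metabelian.
\end{theorem}

\begin{proof}
If $R'\cdot R'\neq0$, there is a nonzero labelled edge with both labels in $R'$.
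Use Lemma \ref{substitute} to replace one of its vertices by an edge. We get a
nonzero path with three vertices, one end of which is labelled by an element of
$R'$. Replacing this end by an edge gives a nonzero path with four vertices. This
contradicts Lemma \ref{growth}(ii).
\end{proof}

\begin{example}
Let $R=Ha\oplus Hb$ be free of rank two, and set $a(z)b=b/q(z)$ and
$a(z)a=b(z)b=0$. Extend the product by (T) and (S). Then
$a(z)a(w)b=b/(q(z)q(w))$ is symmetric, and $a(z)b(w)a$ is killed by $q(z-w)$. All
other double products of generators vanish, and (L) follows. Since $R\cdot Hb=Hb$,
this algebra is not nilpotent.
\end{example}

\begin{remark}
For $D=2$ the form $q$ factors as $z^+z^-$. Every Lie conformal algebra then gives a
vertex Lie algebra whose fields depend only on $z^+$. So Theorem \ref{finite} fails
for $D\leq2$.
\end{remark}

\section{Simple algebras of polynomial growth}

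From now on, $R$ is a simple graded vertex Lie algebra of polynomial growth.

\subsection{Only paths occur}

\begin{proposition}\label{paths}
Every nonzero labelled tree is a path.
\end{proposition}

\begin{proof}
Call a vertex of degree at least three a \emph{branch vertex}, and let $\cC_k$ be the
class of trees with at least $k$ of them. Suppose that some $\Ga\in\cC_1$ is nonzero.
If $\cC_k$ contains a nonzero tree, then $I_{\cC_k}=R$ by Lemma \ref{ideal}. Applying
Lemma \ref{substitute} to a leaf of $\Ga$, we obtain a nonzero tree in $\cC_{k+1}$.
So every $\cC_k$ contains a nonzero tree.

Take such a tree, and let $s$ be the number of its vertices that are adjacent to a
vertex of degree one. Deleting the vertices of degree one leaves a tree with at most
$s$ vertices of degree one, hence with at most $s$ branch vertices. Every other
branch vertex of the original tree is among the $s$ vertices above. Thus
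$k\leq2s$. Root the tree at a vertex of degree one. Lemma \ref{growth}(i) then gives
$\dim R_{\leq n}\geq cn^{s-1}$. As $k$ is arbitrary, this contradicts polynomial
growth.
\end{proof}

\subsection{Partial fractions}

By Lemma \ref{regular}, $\cS_\Ga(R)$ embeds in its localization at the non-edge
quadrics. In this localization we set $X_\Ga=K_\Ga^{-1}Y_\Ga$, which does not depend
on $N$.

\begin{proposition}\label{fractions}
We have $X_\Ga\in\cS_\Ga(R)$ for every labelled tree $\Ga$. The product $X$ in
\eqref{product} is the sum of the $X_\Ga$ over all ordered trees.
\end{proposition}

\begin{proof}
We may assume that $\Ga$ is a path. By Lemma \ref{regular}(ii), the first claim
follows if $Y_\Ga$ is divisible by $q_f^N$ for each non-edge $f$ separately.

\emph{Step 1: $f$ is not the pair of ends of $\Ga$.}
Write $f=\{i,j\}$, and suppose that the numbering has $0<i<j$ or $j=0$. Let
$e=\{i,p(i)\}$, and let $\Ga'$ be the ordered tree obtained by replacing $e$ with $f$.
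Put $Z=(K_\Ga/q_f^N)X$. Then $Y_\Ga=q_f^NZ$ and $Y_{\Ga'}=q_e^NZ$, and $Z$ is killed by
the $N$-th powers of the common edge quadrics.

Suppose that $Y_{\Ga'}=q_e^NZ'$ with $Z'\in\cS_{\Ga'}(R)$. Then $q_f^NZ'=0$ by
Remark \ref{divisible}. Moreover $Z-Z'\in\cS_\Ga(R)$ and $Y_\Ga=q_f^N(Z-Z')$. So it
suffices to show that $Y_{\Ga'}$ is divisible by $q_e^N$.

Assume first that one vertex of $f$ is an inner vertex of the path, and is not a
descendant of the other. Call it $j$, and choose the numbering as above. Then $j$ is
a branch vertex of $\Ga'$, so $Y_{\Ga'}=0$ and we are done. The only remaining case
is that $j=0$ is an end and $i$ is inner. Then $\Ga'$ is a path in which $i$ is inner
and is not a descendant of the old parent $p(i)$. The first case applies to $\Ga'$
and $e$.

\emph{Step 2: $f=\{i,j\}$ is the pair of ends.}
By Step 1, $Y=q_f^NX_\Ga$ lies in $\cS_\Ga(R)$. The elements killed by all $a(x)$ form
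a proper ideal, which must be zero. By Remark \ref{divisible}, it is enough to show
that $W=a(x)Y$ is divisible by $q_f^N$ in $\cS_\Ga(\cD_1(R))$ for each $a\in R$.

Let $\Ga_v$ be $\Ga$ with a leaf labelled $a$ attached to the vertex $v$. For large
$N'$, put $\kappa_v=\prod_{v'\neq v}q(x-z_{v'})^{N'}$. We have
$K_\Ga W=q_f^Na(x)Y_\Ga$, and $K_\Ga$ is injective on $\cS_\Ga(\cD_1(R))$. Hence $W$ is
rational, and
\begin{equation}\label{probe}
\kappa_vW=\kappa_v\,q_f^NX_{\Ga_v}.
\end{equation}
This vanishes for inner $v$, by Proposition \ref{paths}. Lemma \ref{detect} then shows
that $q(x-z_i)^{N'}q(x-z_j)^{N'}W=0$. Therefore $q(x-z_j)^{N'}W$ lies in
$\cS_{\Ga_i}(R)$, and \eqref{probe} gives
\[
q(x-z_j)^{N'}W=q_f^N\cdot q(x-z_j)^{N'}X_{\Ga_i}.
\]
The ends of $\Ga_i$ are $j$ and the new leaf. By Step 1,
$q(x-z_j)^{N'}X_{\Ga_i}$ has no denominators. So the class of $W$ modulo $q_f^N$ is
killed by $q(x-z_j)^{N'}$, and likewise by $q(x-z_i)^{N'}$.

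View this class in $\cD_1(R)[[y]]/J$, as in Remark \ref{divisible}. The operator
$\exp(z_i\cdot\pa_x)$ turns it into an element of $R[[y,x]]/(J,q(x)^{N'})$ killed by
a power of $q(x+z_i-z_j)$. By Lemma \ref{regular}(i) for the tree $\Ga_i$, this
element is zero. The first claim is proved.

Finally, $X-\sum_\Ga X_\Ga$ is rational and is killed by every $K_\Ga$ with $\Ga$
ordered. It vanishes by Lemma \ref{detect}.
\end{proof}

\section{The action of modes}

\subsection{Concatenation of paths}

Let $\mathfrak m$ be the span of the coefficient functionals on $\cD_1(\CC)$. Make it
an $H$-module by $\mu T_\alpha=\mu\circ\pa_{z^\alpha}$. As for annihilation algebras of
pseudoalgebras \cite{BDK}, we form the graded space $\cL=\mathfrak m\otimes_HR$ of
\emph{modes}. The mode $\mu\otimes a$ acts on $R$ as $\mu(a(z))$. Let $\cA$ be the
tensor algebra of $\cL$. It is graded and has countable dimension, and the $T_\alpha$
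act on it by derivations of degree one.

The decomposition $X=\sum X_\Ga$ is unique, by Lemma \ref{regular}(iii). Hence each
$X_\Ga$ inherits from $X$ multilinearity, homogeneity and the identities given by
(T). Let $\ell=m_1\cdots m_k$ and $\ell'=m_1'\cdots m_l'$ be words in the modes, not
both empty. Consider the path
\[
m_1-\cdots-m_k-r-m_l'-\cdots-m_1' ,
\]
rooted at $r\in R$, in which each mode $\mu\otimes a$ supplies a label $a$ and a
functional $\mu$. Define $\rho(\ell,\ell')r$ by applying these functionals to $X_\Ga$,
and set $\rho(1,1)=2$. We obtain a symmetric bilinear map
$\rho\colon\cA\times\cA\to\End R$. It is compatible with the gradings and with the
$T_\alpha$, and $\rho(m,1)$ is the action of the mode $m$.

\begin{proposition}\label{concatenate}
For all $\lambda,\lambda',\ell,\ell'\in\cA$,
\[
\rho(\lambda,\lambda')\rho(\ell,\ell')
=\rho(\lambda\ell,\lambda'\ell')+\rho(\lambda\ell',\lambda'\ell).
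\]
\end{proposition}

\begin{proof}
We may assume that all four are words and that neither pair is $(1,1)$. Let $\Ga_0$
be the path of $(\ell,\ell')$, with variables $w$, and $\Ga$ the path of
$(\lambda,\lambda')$, with variables $z$. Let $O(z)$ be the product of the fields
occurring in $\lambda,\lambda'$.

Apply Proposition \ref{fractions} to the product of all the fields, and also to the
product of those with variables $w$. Comparing components by
Lemma \ref{regular}(iii), we get
\[
O(z)X_{\Ga_0}=\sum_{\Ga_1\supset\Ga_0}X_{\Ga_1},
\]
the sum being over ordered trees. By Lemma \ref{coefficient}, the $w$-coefficients of
$X_{\Ga_1}$ lie in $\cS_{\Ga_1/\Ga_0}(R)$, where $\Ga_1/\Ga_0$ is the contracted tree.
So if we take a $w$-coefficient and then the component along $\Ga$, there remain the
$\Ga_1$ with $\Ga_1/\Ga_0=\Ga$. Only paths contribute. There are exactly two of them,
according to the end of $\Ga_0$ that receives each branch of $\Ga$. They give the two
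terms of the formula.
\end{proof}

Let $\sigma$ be the flip of $\cA\otimes\cA$, and $\cA^{(2)}$ the subalgebra of its
fixed elements. Proposition \ref{concatenate} says that
$\ell\otimes\ell'+\ell'\otimes\ell\mapsto\rho(\ell,\ell')$ makes $R$ a graded
$\cA^{(2)}$-module. A mode $m$ acts as $m\otimes1+1\otimes m$.

\subsection{Irreducibility}

Simplicity says that $R$ is irreducible under the modes together with the
translations. A priori it might be induced from a smaller algebra of translations,
as are the current modules of \cite[Section 6]{D}. As in that paper, we decide this
by inspecting coefficients.

\begin{proposition}\label{irreducible}
The only graded subspaces of $R$ stable under all modes are $0$ and $R$.
\end{proposition}

\begin{proof}
Let $\pi$ be the projection onto the lowest nonzero component $R_{\min}$. Then
$\pi T_\alpha=0$. By (T), the elements $r$ such that $\pi(m_1\cdots m_kr)=0$ for all
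$k\geq0$ and all modes $m_i$ form a proper ideal, which must be zero. So every nonzero
graded stable subspace meets $R_{\min}$. Choose one for which the intersection has
least dimension, and let $U$ be the stable subspace generated by this intersection.
Then $U$ has no proper nonzero graded stable subspace.

Since $HU$ is an ideal, $HU=R$. By (T) there are $a,b\in U$ with $a(z)b\neq0$. Both
$a(z)b$ and $e^{-z\cdot T}a(z)b=b(-z)a$ have coefficients in $U$. Multiplying by a
suitable power of $q$ and taking numerators, we get $0\neq f\in U[[Q]]$ with
$e^{-z\cdot T}f\in U[[Q]]$. Let $f_k$ be the lowest homogeneous part of $f$. In degree
$k+1$ we find that $(\theta\cdot T)f_k(\theta)\in U$ for every $\theta\in Q$.

The space $\{u\in U\mid(\theta\cdot T)u\in U\}$ is graded. It is stable, because the
commutator of $T_\alpha$ with a mode is a mode. So it equals $U$ whenever
$f_k(\theta)\neq0$. Such $\theta$ span $\CC^D$, whence $U=HU=R$.
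\end{proof}

\subsection{Tensor factorization}

Below, a graded module is called irreducible if it is nonzero and has no proper
nonzero graded submodule. We use Schur's lemma for complex algebras of countable
dimension, and the Jacobson density theorem.

\begin{proposition}\label{factor}
There are graded $H$-modules $P_1,P_2$, with graded actions of $\cA$ satisfying
$[T_\alpha,\ell]=T_\alpha(\ell)$, such that $R$ is isomorphic to $P_1\otimes P_2$,
$S^2P_1$ or $\Lambda^2P_1$ as a graded module over both $\cA^{(2)}$ and $H$.
\end{proposition}

\begin{proof}
Let $\cB=(\cA\otimes\cA)\rtimes\la\sigma\ra$ and $\mathsf e=(1+\sigma)/2$, so that
$\mathsf e\cB\mathsf e\simeq\cA^{(2)}$. Let $\widetilde R$ be the quotient of
$\cB\mathsf e\otimes_{\cA^{(2)}}R$ by its largest submodule killed by $\mathsf e$. Its
space of $\sigma$-invariants is $R$, and it is irreducible by
Proposition \ref{irreducible}. The $T_\alpha$ act on it, compatibly with their
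action on $\cB$.

\emph{Step 1: $\widetilde R$ is bounded below.}
Take $0\neq r\in R_{\min}$. For $\ell$ of negative degree,
$(\ell\otimes1)r=-(1\otimes\ell)r$. So for $\ell_1,\ell_2$ of negative degree,
\[
(\ell_1\ell_2\otimes1)r=-(\ell_1\otimes\ell_2)r=(1\otimes\ell_2\ell_1)r
=-(\ell_2\ell_1\otimes1)r .
\]
Rotating a product of three such elements three times gives
$(\ell_1\ell_2\ell_3\otimes1)r=0$, and similarly for the second factor. Hence some
nonzero homogeneous vector is killed by $\cA_{<0}\otimes1$ and $1\otimes\cA_{<0}$.
This vector generates $\widetilde R$, which thus has a lowest component $U$.
Moreover, $U$ is irreducible under $\cA_0\otimes\cA_0$ and $\sigma$.

\emph{Step 2: $U$ is finite-dimensional.}
Let $U^+=U\cap R$ and $d=\dim U^+$. If $d=0$, then $\sigma=-1$ and
$\ell\otimes1=1\otimes\ell$ on $U$. The action is then commutative, so $\dim U=1$. If
$U$ has a proper nonzero $\cA_0\otimes\cA_0$-submodule $U_1$, then
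$U=U_1\oplus\sigma U_1$ and $\dim U=2d$. So assume that $d>0$ and that $U$ is
irreducible under $\cA_0\otimes\cA_0$. The identity
\[
\ell\otimes\ell'=(\ell\otimes1)(\ell'\otimes1+1\otimes\ell')-\ell\ell'\otimes1
\]
shows that $U=(\cA_0\otimes1)U^+$, and symmetrically $U=(1\otimes\cA_0)U^+$. Taking
$\ell'=\ell\in\cA_0$, it also shows that $U^++(\ell\otimes1)U^+$ is stable under
$\ell\otimes1$. Thus a nonzero polynomial in $\ell\otimes1$ of degree at most $2d$
kills $U^+$, and hence kills $U$.

Being finitely generated over $\cA_0\otimes1$, the module $U$ has an irreducible
quotient. By density this quotient has dimension at most $2d$, so its annihilator
$\mathcal J\subset\cA_0$ has finite codimension. Now $(\mathcal J\otimes1)U$ is a proper
$\cA_0\otimes\cA_0$-submodule, hence zero. Therefore $U=(\cA_0\otimes1)U^+$ is
finite-dimensional.

\emph{Step 3: factorization.}
Either $\widetilde R$ is irreducible over $\cA\otimes\cA$, in which case we set
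$R_1=\widetilde R$, or $\widetilde R=R_1\oplus\sigma R_1$ with $R_1$ irreducible. Choose
an irreducible $\cA_0\otimes1$-submodule $M\subset R_1\cap U$, and set
$P_1=(\cA\otimes1)M$.

Let $v\in P_1$ be nonzero and homogeneous. Some $(\ell\otimes\ell')v$, with
$\ell,\ell'$ homogeneous, is a nonzero element of $U$. As $1\otimes\cA_{<0}$ kills
$P_1$, we have $\deg\ell'\geq0$. So $(\ell\otimes1)v$ is a nonzero element of $M$. This
shows that $P_1$ is irreducible. Its homogeneous endomorphisms are scalars, since it
is bounded below. As $R_1$ is a sum of shifted copies of $P_1$, we get
$R_1=P_1\otimes P_2$, with $P_2$ irreducible over the second copy of $\cA$.

If $R_1\neq\widetilde R$, then $1+\sigma$ identifies $R_1$ with $R$. If
$R_1=\widetilde R$, then $\sigma$ shows that $P_2\simeq P_1$ after shifting the two
gradings in opposite directions. By Schur's lemma $\sigma$ is then plus or minus the
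flip, so $R$ is $S^2P_1$ or $\Lambda^2P_1$. In all cases the spaces $(P_i)_{\leq n}$ are
finite-dimensional, because the $R_{\leq n}$ are.

\emph{Step 4: translations.}
There is no nonzero homomorphism of positive degree between irreducible modules with
the same lowest degree. When $R_1\neq\widetilde R$, the component of $T_\alpha$ from
$R_1$ to $\sigma R_1$ is such a homomorphism. So $T_\alpha$ preserves $R_1$.

Choose a homogeneous $v\in P_2$ and a homogeneous linear form $\nu$ with $\nu(v)=1$.
The operator $u\mapsto(1\otimes\nu)T_\alpha(u\otimes v)$ on $P_1$ has degree one and
satisfies $[T_\alpha,\ell]=T_\alpha(\ell)$. Define $T_\alpha$ on $P_2$ in the same way. By
the first sentence of this step, these operators are uniquely determined, they
commute, and $T_\alpha=T_\alpha\otimes1+1\otimes T_\alpha$ on $R_1$.
\end{proof}

\section{Classification of simple vertex Lie algebras of polynomial growth}

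If $R\simeq P_1\otimes P_2$ in Proposition \ref{factor}, put $P=P_1\oplus P_2$ and
$\ep=1$. Otherwise put $P=P_2=P_1$, and choose $\ep$ so that $R\simeq S^2_\ep P$. In all
cases $R=P_1P_2\subset S^2_\ep P$. The modes define series $a(z)u\in\cD_1(P)$ satisfying
(T), and
\begin{equation}\label{leibniz}
a(z)(uv)=(a(z)u)\,v+u\,(a(z)v).
\end{equation}

\begin{lemma}\label{infinite}
Both $P_1$ and $P_2$ are infinite-dimensional.
\end{lemma}

\begin{proof}
If $P_i$ is finite-dimensional, the $T_\alpha$ are nilpotent on it. By (T), all
sufficiently high derivatives of $a(z)$ vanish on $P_i$. A series in $\cD_1$ killed by
all derivatives is killed by the Euler operator and by rotations, so it is zero.
Hence all modes act trivially on $P_i$, and $\rho(m,m')=0$ for any two modes. By
Lemma \ref{reroot}, all trees with three vertices are zero. Lemma \ref{detect} now
gives $R\cdot R'=0$, which is absurd.
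\end{proof}

\begin{proposition}\label{recover}
The product of $R$ is given by \eqref{wick}, for a homogeneous nondegenerate pairing
on $P$. If $P=P_1\oplus P_2$, then $P_1$ and $P_2$ are isotropic.
\end{proposition}

\begin{proof}
Let $u,u'\in P_1$ and $v,v'\in P_2$ be linearly independent, and set $a=uv$, $b=u'v'$.
Choose $g\in(\End P)[[z]]$, with $g(0)=1$, which agrees with $e^{z\cdot T}$ on $u,v$ and
fixes $u',v'$. By \eqref{leibniz}, $a(z)b$ has coefficients in $Pu'+Pv'$. By (S),
$e^{-z\cdot T}a(z)b$ has coefficients in $Pu+Pv$. Therefore
$(g^{-1}\otimes g^{-1})\,a(z)b$ has coefficients in both spaces, that is, in the span of
$uv',vv',uu',vu'$. We get
\begin{equation}\label{four}
a(z)b=c_1\,u(z)v'+c_2\,v(z)v'+c_3\,u(z)u'+c_4\,v(z)u'
\end{equation}
with unique $c_i\in\cS(\CC)$. If $P=P_1\oplus P_2$, then $c_2=c_3=0$.

Comparing \eqref{four} with \eqref{leibniz}, before and after applying (S), gives
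\begin{align*}
a(z)u'&\equiv c_1u(z)+c_2v(z)&&\pmod{\CC u'+\CC v'},\\
b(-z)v&\equiv c_1v'(-z)+c_3u'(-z)&&\pmod{\CC u+\CC v}.
\end{align*}
The first congruence shows that $c_1$ is unchanged if $v'$ is replaced by a vector
independent of $u,v,u',v'$. The second shows the same for $u$. By
Lemma \ref{infinite}, $c_1=c(v,u')$ depends only on $v$ and $u'$.

Let $E\subset P_2$ and $E'\subset P_1$ be finite-dimensional, with $E\cap E'=0$. One
choice of $u$, $v'$ and $g$ then serves for all $v\in E$ and $u'\in E'$. So $c$ is bilinear
on $E\times E'$. If $P=P_1\oplus P_2$, this defines a bilinear map
$\la v,u'\ra_z=c(v,u')$ on $P_2\times P_1$. We define it on $P_1\times P_2$ by $c_4$, in
the same way, and set it to zero on $P_i\times P_i$.

If $P_1=P_2$, take a finite-dimensional $E\subset P$ with $\dim E\geq2$, and an
injective linear map $j\colon E\to P$ with $j(E)\cap E=0$. The formula
\[
\la v,u'\ra_z=c(v+jv,u')-c(jv,u')
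\]
is bilinear on $E\times E$, and agrees with $c$ on independent pairs. A bilinear map
is determined by its values on such pairs. So these maps are compatible, and define
a bilinear map on $P\times P$. The relation $uv=\ep vu$ expresses $c_2,c_3,c_4$ through
it.

In both cases \eqref{four} becomes \eqref{wick}. This holds for independent
quadruples, hence for all quadruples by multilinearity. Now substitute \eqref{wick}
into (T), (S) and the grading condition, and compare the coefficients of $u(z)v'$ and
$v(z)u'$ for independent quadruples. This gives \eqref{pairing} and homogeneity.

Finally, suppose that the pairing is degenerate. Then its radical contains a nonzero
homogeneous vector $v$, which we may take in $P_1$ or $P_2$. By \eqref{wick},
$vP\cap R$ is a graded subspace stable under all modes. It is nonzero and proper by
Lemma \ref{infinite}. This contradicts Proposition \ref{irreducible}.
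\end{proof}

We can now complete the proof of the theorem stated in the introduction, whose part
(A) is Theorem \ref{finite}.

\begin{theorem}\label{main}
Let $D\geq3$. A graded vertex Lie algebra of polynomial growth is simple if and only
if it is isomorphic to one of the bilocal algebras $S^2P$, $\Lambda^2P$,
$P_1\otimes P_2$, where $P\neq0$ is a graded $H$-module of polynomial growth with a
homogeneous nondegenerate pairing.
\end{theorem}

\begin{proof}
These algebras are graded and have polynomial growth, and they are simple by
Proposition \ref{simple}. The converse is given by Propositions \ref{factor} and
\ref{recover}. The module $P$ has polynomial growth because multiplication by a
nonzero homogeneous vector maps each $P_i$ to $R$, with kernel of dimension at most
one.
\end{proof}

\begin{corollary}
If $R$ is as in Theorem \ref{main}, then $\dim R_{\leq n}\geq cn^{2D-2}$ for some $c>0$
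and all large $n$. For even $D$ the exponent is optimal.
\end{corollary}

\begin{proof}
Choose $u\in P_i$ and $v\in P$ with $\la u,v\ra_z\neq0$. By \eqref{pairing} and
\eqref{symbol}, the map $h\mapsto h(T)u$ is injective on harmonic polynomials. So
$\dim(P_i)_{\leq n}$ grows at least like $n^{D-1}$, and the bound follows. For even $D$,
take the free massless field $P=H/(T\cdot T)$, with $\la1,1\ra_z=q(z)^{1-D/2}$ and
generator of degree $D/2-1$. The same argument shows that this pairing is
nondegenerate, and $S^2P$ grows like $n^{2D-2}$.
\end{proof}

\end{document}
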